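\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\Id{\mathrm{Id}}
\newcommand\BMO{\mathrm{BMO}}
\newcommand\cI{\mathcal I}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\kk{\mathfrak k}
\newcommand\Ub{\overline U}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{center}
{\Large Uniform $C^\infty$ approximation and rigidity\\ of almost isometric maps\\[5mm]}
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.85\textwidth}\small
Let $U$ be a Lipschitz domain in a compact oriented Riemannian $n$-manifold, and let $N$ be a closed oriented Riemannian $n$-manifold. We construct a compact family of $C^\infty$ maps from $\Ub$ to $N$, of dimension at most $n(n+1)/2$, which approximates every Sobolev map with a $W^{1,p}$ error that is linear in the $L^p$ defect of isometry. One approximating map serves all $p\in(1,\infty)$, and satisfies weak-$L^1$ and $\BMO$ estimates at the endpoints. We then show that the approximation can be chosen isometric exactly when all Killing fields of $U$ are integrable. If $N$ is real-analytic, this is so as soon as one isometric immersion exists. The Lipschitz condition on $U$ cannot be replaced by the cone property.
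\end{minipage}
\end{center}

Keywords: almost isometric maps, geometric rigidity, Killing fields

MSC codes: 53C24, 58J40, 74B20

\tableofcontents

\section{Introduction}

The rigidity estimate of Friesecke, James and M\"uller \cite{FJM} is the basic compactness tool in the derivation of linear and of lower-dimensional models from nonlinear elasticity. For a bounded, connected Lipschitz set $V\subset\R^n$ and $1<p<\infty$ it reads
\begin{equation}\label{eq:FJM}
\min_{R\in SO(n)}\|Df-R\|_{L^p(V)}\le C\|\dist(Df,SO(n))\|_{L^p(V)}
\end{equation}
for all $f\in W^{1,p}(V;\R^n)$; see \cite{CDM14} for $p\ne2$.

Kupferman, Maor and Shachar \cite{KMS} proved a qualitative version for maps between Riemannian manifolds and asked for a quantitative one. Such an estimate is known for maps of a closed manifold to itself \cite{CDM24}, and for maps from Lipschitz domains to a round sphere \cite{KM,LN}. For general domains and targets it is false \cite{KM,CDM26}. Conti, Dolzmann and M\"uller \cite{CDM26} therefore replaced isometric immersions by a larger class. Given finite exponents $p,m>1$, they approximate $f$ with linear error in $W^{1,p}$ by a map that is uniformly bounded in $W^{1,\infty}\cap W^{2,m}$. They leave open under which assumptions true rigidity holds.

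Here we bound all derivatives of the approximation, reduce the approximating class to the smallest possible finite dimension, and characterize rigidity.

We work in the setting of \cite{CDM26}. Thus $(M,g)$ and $(N,g_N)$ are smooth, compact, oriented Riemannian manifolds of dimension $n\ge2$, $\partial N=\emptyset$, and $U\subset M\setminus\partial M$ is an open, connected Lipschitz set. We identify $N$ with its image under an isometric embedding into $\R^d$. For $f\in W^{1,1}(U;N)$ we write
\[
e_f(x):=\dist\bigl(df(x),SO(T_xM,T_{f(x)}N)\bigr),
\]
where $SO(\cdot,\cdot)$ denotes the orientation-preserving linear isometries. Let $\cI$ be the set of smooth orientation-preserving isometric immersions of $U$ into $N$. Let $\kk$ be the space of Killing fields of $(U,g)$, with no boundary condition, and let $\kappa:=\dim\kk\le n(n+1)/2$.

\begin{theorem}[Uniform $C^\infty$ approximation]\label{th:main}
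There is a compact set $\Sigma_0\subset C^\infty(\Ub;N)$ with the following property. Let $f\in W^{1,1}(U;N)$, and let $\hat f$ be a point of $\Sigma_0$ closest to $f$ in $L^2$. Then
\begin{align}
\|f-\hat f\|_{W^{1,p}(U)}&\le C_p\|e_f\|_{L^p(U)}&&\text{for all }p\in(1,\infty),\label{eq:mainp}\\
\|\hat f\|_{C^k(\Ub)}&\le C'_k&&\text{for all }k\in\mathbb N,\label{eq:maink}
\end{align}
and
\begin{align}
\|f-\hat f\|_{L^1(U)}+\|df-d\hat f\|_{L^{1,\infty}(U)}&\le C\|e_f\|_{L^1(U)},\label{eq:main1}\\
\|f-\hat f\|_{L^\infty(U)}+[df-d\hat f]_{\BMO(U)}&\le C\|e_f\|_{L^\infty(U)},\label{eq:maininfty}
\end{align}
with constants independent of $f$.

If $\cI=\emptyset$, one can let $\Sigma_0$ consist of a constant map. Otherwise $\cI$ is contained in a smooth $\kappa$-dimensional submanifold $\Sigma\subset C^\infty(\Ub;N)$, and one can let $\Sigma_0$ be any compact neighbourhood of $\cI$ in $\Sigma$.
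\end{theorem}

This contains \cite[Theorem~1.1]{CDM26}, which is not used in the proof. The manifold $\Sigma$ takes over the role of the group of rigid motions, and its dimension cannot be lowered (Proposition~\ref{pr:dim}). Estimate \eqref{eq:maininfty} is a Riemannian counterpart of the $\BMO$ estimate of John \cite{John}. The norms $L^{1,\infty}$ and $\BMO$ cannot be replaced by $L^1$ and $L^\infty$. On a flat torus this would give, by linearization, Korn's inequality in those spaces, which is false (see \cite{Ornstein} for $L^1$, and regularize $x^\perp\log|x|$ for $L^\infty$).

Our second result says when $\Sigma_0=\cI$ is admissible.

\begin{theorem}[Characterization of rigidity]\label{th:rigid}
Assume $\cI\ne\emptyset$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $f\in W^{1,1}(U;N)$ there is $\hat f\in\cI$ such that \eqref{eq:mainp}--\eqref{eq:maininfty} hold, with constants independent of $f$.
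\item[(b)] There are $\theta,C>0$ such that $\dist_{L^1}(f,\cI)\le C\|e_f\|_{L^\infty}^\theta$ for all $f\in C^\infty(\Ub;N)$.
\item[(c)] All Killing fields are integrable: for every $f_0\in\cI$ and $X\in\kk$ there are $f_t\in\cI$ with $(f_t-f_0)/t\to df_0(X)$ in $L^1$ as $t\downarrow0$.
\item[(d)] $\cI$ is open in $\Sigma$.
\end{itemize}
\end{theorem}

Thus either the linear estimate holds for all $p$, or there is no H\"older estimate for any $p$.

\begin{corollary}\label{co:analytic}
Assume $\cI\neq\emptyset$. Then (a) holds if $(N,g_N)$ is real-analytic. It also holds if every $X\in\kk$ is complete on $U$, in particular if $\kappa=0$ or if $U=M$ is closed.
\end{corollary}

The first case includes the estimates for spherical targets and smooth metrics in \cite{KM,LN}, and extends them, for example, to all compact locally symmetric targets. The second includes the main theorem of \cite{CDM24}.

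Estimate \eqref{eq:FJM} remains true on bounded connected sets with the interior cone property. One might therefore expect the same of Theorem~\ref{th:main}. In Section~\ref{se:cone} we show that on such sets even approximation by uniformly Lipschitz maps can fail. We do not treat other classes of rough domains or non-compact targets, and our constants are not explicit.

The proof does not use harmonic maps. We construct a left inverse $\cT$ of the Killing operator which gains one derivative in every Sobolev space up to the boundary. Then we define $\Sigma$ by replacing the overdetermined equation $v^*g_N=g$ with $\cT(v^*g_N-g)=0$. This is a Lyapunov--Schmidt reduction, in the style of Kuranishi \cite{Kuranishi}. The main point is that its solutions are $C^\infty$ on $\Ub$ in one fixed neighbourhood of $\cI$, although the norm of $\cT$ on $W^{k,q}$ depends on $k$. To compare $f$ with $\Sigma$ we linearize at $\hat f$ and control the quadratic remainder in $L^p$ by \eqref{eq:FJM} with exponent $2p$.

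Several ingredients come from earlier work. Lipschitz truncation is used as in \cite{FJM}, and the linearization of the metric deficit follows \cite{CDM24}. The operator $\cT$ is built from the cone kernels of Smith \cite{Smith}, which are also used at the boundary in \cite{CDM26}. Treating such operators as pseudodifferential operators with a support property is an idea of \cite{CM}. Integrability of the linearized kernel is a classical condition for optimal rates in geometric analysis, see \cite{AA}, and the relevance of the Killing fields of the domain was pointed out in \cite{KM,CDM26}.

Section~\ref{se:prelim} contains notation and known results. In Section~\ref{se:main} we prove Theorem~\ref{th:main} from two propositions, which are established in Sections~\ref{se:T} and~\ref{se:Sigma}. The consequences for rigidity are derived in Section~\ref{se:impl}.

\section{Preliminaries}\label{se:prelim}

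Doubling $M$ and extending $g$, we may assume that $M$ is closed. The Lipschitz condition means that near each boundary point $U$ is, in some smooth chart, the subgraph of a Lipschitz function. The case $U=M$ is allowed. Function spaces refer to $U$ unless stated otherwise, and $\|\cdot\|_p$ is the $L^p$ norm. Stein's extension operator \cite[Ch.~VI]{Stein70} is bounded from $W^{k,q}(U)$ to $W^{k,q}(M)$ for all $k$ and $q$. In particular $C^\infty(\Ub)=\bigcap_kW^{k,q}$.

The $\BMO$ seminorm of a tensor field is the supremum of the mean oscillations of its components, in normal coordinates, over geodesic balls in $U$ of radius less than half the injectivity radius of $M$. A subset of $C^\infty(\Ub;N)$ is a smooth $\kappa$-dimensional submanifold if it is covered by relatively open sets, each the homeomorphic image of a ball in $\R^\kappa$ under an immersion that is smooth with values in every $C^k(\Ub;\R^d)$.

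The constant in \eqref{eq:FJM} is invariant under dilations of $V$, and can be chosen uniformly for uniformly Lipschitz sets \cite[Theorem~5.10]{CZ}.

We identify vector fields with one-forms by means of $g$. The Killing operator and the metric deficit of a map $u:U\to\R^d$ are
\[
(\cL\alpha)_{ij}:=\nabla_i\alpha_j+\nabla_j\alpha_i,\qquad
\cE(u):=\langle du,du\rangle-g,
\]
where $\langle du,du\rangle_{ij}=\partial_iu\cdot\partial_ju$. For smooth $v$, Lipschitz $w$, and the one-form $\alpha:=\langle w,dv\rangle$, the product rule gives
\begin{equation}\label{eq:expand}
\cE(v+w)=\cE(v)+\cL\alpha-2\langle w,\nabla dv\rangle+\langle dw,dw\rangle .
\end{equation}

A Killing field satisfies an equation $\nabla^2X=\mathrm{Riem}*X$. Integrating it along curves of bounded length in $U$, and then differentiating it, one sees that $\kk\subset C^\infty(\Ub)$ and $\kappa\le n(n+1)/2$. We write $|X|$ for the $L^2$ norm on $\kk$, and $\Pi$ for the $L^2$-orthogonal projection onto $\kk$. It extends to $L^1$.

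\begin{lemma}\label{le:compact}
The set $\cI$ is compact in $C^\infty(\Ub;N)$. If $f_j\in W^{1,1}(U;N)$ and $\|e_{f_j}\|_1\to0$, then a subsequence converges in $L^2$ to an element of $\cI$.
\end{lemma}
\begin{proof}
Every $f\in\cI$ satisfies $\nabla df=\mathrm{II}_f(df,df)$, where $\mathrm{II}$ is the second fundamental form of $N\subset\R^d$. Differentiation gives uniform bounds on all derivatives of $f$, and hence compactness.

By \cite[Theorem~3]{KMS}, a sequence of maps between compact oriented $n$-manifolds with $C^1$ boundary whose defects tend to zero in $L^1$ has a subsequence converging in $W^{1,1}$ to a smooth isometric immersion. The limit preserves orientation, because the convergence is strong. We apply this on countably many closed balls covering $U$, pass to a diagonal sequence, and use that $N$ is bounded.
\end{proof}

\begin{lemma}\label{le:trunc}
For every $f\in W^{1,1}(U;N)$ there is $u:U\to\R^d$ such that, with $E:=\{u\ne f\}$,
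\[
\|u\|_{W^{1,\infty}}\le C,\qquad |E|\le C\int_{\{e_f>1\}}e_f .
\]
The function $\bar e:=e_f\chi_{U\setminus E}+\chi_E$ satisfies $\bar e\le C$ and
\begin{equation}\label{eq:trunc}
\|\bar e\|_p+\|f-u\|_{W^{1,p}}\le C_p\|e_f\|_p\qquad\text{for }1\le p<\infty .
\end{equation}
\end{lemma}
\begin{proof}
On a bounded Lipschitz subset of $\R^n$, \cite[Proposition~A.1]{FJM} provides for each $\lambda>0$ a map $u$ with $|Du|\le C\lambda$ and $|\{u\ne f\}|\le C\lambda^{-1}\int_{\{|Df|>\lambda\}}|Df|$. We use this on finitely many coordinate patches, with $\lambda$ so large that $|Df|>\lambda$ implies $e_f>1$ and $|Df|\le Ce_f$. We project the resulting maps onto a ball containing $N$ and glue them with a partition of unity.

Outside $E$ we have $du=df$ almost everywhere, so $\bar e\le C$. Finally, \eqref{eq:trunc} follows from $|E|\le C\|e_f\|_p^p$ and $|f-u|+|df-du|\le C(1+e_f)\chi_E$.
\end{proof}

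We shall not need $u$ to take values in $N$.

\section{Proof of the main theorem}\label{se:main}

We first state the three results on which the proof rests. Fix smooth vector fields $Y_1,\dots,Y_l$ which span every tangent space of $M$. For a tensor field $\phi$ set
\[
|\phi|_k:=\max_{i_1,\dots,i_k}\|\nabla_{Y_{i_1}}\cdots\nabla_{Y_{i_k}}\phi\|_{2n}.
\]
Then $|\phi|_k+\|\phi\|_{W^{k-1,2n}}$ is an equivalent norm on $W^{k,2n}$.

\begin{proposition}\label{pr:T}
There is a linear operator $\cT$, from symmetric two-tensors on $U$ to one-forms on $U$, with the following properties.
\begin{itemize}
\item[(i)] $\Pi\cT=0$, and $\cT\cL\alpha=\alpha-\Pi\alpha$ for all $\alpha\in W^{1,q}$, $q>1$.
\item[(ii)] $\cT:W^{k,q}\to W^{k+1,q}$ is bounded for $k\ge0$ and $1<q<\infty$. So are $\cT:L^1\to L^1$, $\nabla\cT:L^1\to L^{1,\infty}$ and $\nabla\cT:L^\infty\to\BMO$.
\item[(iii)] There is a constant $A$, independent of $k$, such that
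\[
|\cT h|_{k+1}\le A|h|_k+C_k\|h\|_{W^{k-1,2n}}\qquad\text{for all }k\ge1 .
\]
\end{itemize}
\end{proposition}

\begin{proposition}\label{pr:Sigma}
If $\cI\neq\emptyset$, there is a smooth $\kappa$-dimensional submanifold $\Sigma\subset C^\infty(\Ub;N)$ containing $\cI$ such that
\begin{equation}\label{eq:gauge}
\cT\cE(v)=0\qquad\text{for all }v\in\Sigma .
\end{equation}
For every $f_0\in\cI$ one has $T_{f_0}\Sigma=df_0(\kk)$, and $v\mapsto\Pi\langle v-f_0,df_0\rangle$ is a chart of $\Sigma$ near $f_0$.
\end{proposition}

\begin{lemma}\label{le:garding}
Let $1<s<\infty$ and $\Lambda>0$. Let $R(x):T_xM\to\R^d$, $x\in U$, be linear isometries with $|\nabla R|\le\Lambda$. For $w\in W^{1,s}(U;\R^d)$ set $\sigma:=\dist(R+dw,\,R\,SO(T_xM))$. Then
\[
\|dw\|_s\le C(\|\sigma\|_s+\|w\|_s),\qquad C=C(U,g,s,\Lambda).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Sigma_0$ be as in the last paragraph of the theorem, with $\Sigma$ from Proposition~\ref{pr:Sigma}. Then \eqref{eq:maink} holds by compactness. Write $v:=\hat f$. Since
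\[
|f-v|+|df-dv|\le C+e_f,
\]
each of the other estimates is trivial if $\|e_f\|_1$ is bounded below by a positive constant, which may depend on $p$. By Lemma~\ref{le:compact} this settles the case $\cI=\emptyset$. From now on $\cI\ne\emptyset$ and $\|e_f\|_1$ is small.

Let $u$, $E$, $\bar e$ be as in Lemma~\ref{le:trunc}, and set
\[
w:=u-v,\qquad \alpha:=\langle w,dv\rangle,\qquad h:=\cE(v).
\]
Let $P(x)$ be the orthogonal projection of $\R^d$ onto $T_{v(x)}N$, and $P^\perp:=\Id-P$.

\medskip
\emph{Step 1: Qualitative smallness.}
We claim that for every $\delta>0$ there is $\eps_0>0$ with the following property. If $\|e_f\|_1\le\eps_0$, then $v$ is an orientation-preserving immersion and
\begin{gather}
\|w\|_\infty+\|h\|_\infty+\|P\nabla dv\|_\infty\le\delta,\label{eq:small}\\
|\Pi\langle f-v,dv\rangle|\le\delta\|f-v\|_1 .\label{eq:orth}
\end{gather}

It suffices to check this for large $j$ along a sequence with $\|e_{f_j}\|_1\to0$ and, by Lemma~\ref{le:compact}, $f_j\to f_0\in\cI$ in $L^2$. Since $\|f_j-v_j\|_2\le\|f_j-f_0\|_2$, we have $v_j\to f_0$ in $L^2$. By compactness of $\Sigma_0$ the convergence holds in $C^\infty$. The maps $w_j$ are uniformly Lipschitz and tend to zero in $L^1$, hence uniformly. As $\cE(f_0)=0$ and $\nabla df_0$ is normal to $N$, this proves \eqref{eq:small}.

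For large $j$ the map $v_j$ is an interior point of $\Sigma_0$, so $f_j-v_j$ is $L^2$-orthogonal to $T_{v_j}\Sigma$. For $X\in\kk$ we have $df_0(X)\in T_{f_0}\Sigma$. Hence there are $\zeta_j\in T_{v_j}\Sigma$ with $\|dv_j(X)-\zeta_j\|_\infty\to0$. Therefore
\[
\int_U\langle f_j-v_j,dv_j(X)\rangle=\int_U\langle f_j-v_j,dv_j(X)-\zeta_j\rangle=o(1)\|f_j-v_j\|_1,
\]
which gives \eqref{eq:orth}.

Below, $\delta$ is small and the constants $C$ do not depend on $\delta$ or $f$. From \eqref{eq:orth} and $\|f-u\|_1\le C|E|\le C\|\bar e\|_1$ we obtain
\begin{equation}\label{eq:Pi}
|\Pi\alpha|\le C(\|\bar e\|_1+\delta\|w\|_1).
\end{equation}

\emph{Step 2: Linearization.}
Almost everywhere in $U$,
\begin{gather}
|\cE(u)|\le C\bar e,\qquad |P^\perp w|\le C(\bar e+|w|^2),\label{eq:pt1}\\
\dist\bigl(du,SO(T_xM,T_{v(x)}N)\bigr)\le C(\bar e+|w|).\label{eq:pt2}
\end{gather}
On $E$ this holds because $\bar e=1$ and the left-hand sides are bounded. Outside $E$ we have $u=f\in N$ and $du=df$. There we use that $N$ is smooth and compact, so that in particular $SO(T_xM,T_yN)$ is a Lipschitz function of $y\in N$ in the Hausdorff distance.

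By \eqref{eq:pt2}, $|P^\perp dw|=|P^\perp du|\le C(\bar e+|w|)$. The tangential parts of $w$ and $dw$ are determined by $\alpha$ and by $\langle dw,dv\rangle=\nabla\alpha-\langle w,\nabla dv\rangle$. Since $|w|\le\delta$, we conclude that
\begin{equation}\label{eq:walpha}
|w|\le C(|\alpha|+\bar e),\qquad |dw-\mathcal A\nabla\alpha|\le C(|w|+\bar e).
\end{equation}
Here $\mathcal A$ is the field of linear maps that recovers $P\,dw$ from $\langle dw,dv\rangle$. It depends only on $dv$ and is uniformly bounded in $C^1$.

Set $H:=\cE(u)+2\langle w,\nabla dv\rangle$. Splitting $\nabla dv$ into its tangential and normal parts, and using \eqref{eq:small} and \eqref{eq:pt1}, we get
\begin{equation}\label{eq:H}
|H|\le C(\bar e+\delta|w|).
\end{equation}
By \eqref{eq:expand}, $\cL\alpha=H-h-\langle dw,dw\rangle$. We apply $\cT$. The term $h$ drops out by \eqref{eq:gauge}, and we arrive at
\begin{equation}\label{eq:key}
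\alpha=\Pi\alpha+\cT H-\cT\langle dw,dw\rangle .
\end{equation}

\emph{Step 3: The estimate for $1<p<\infty$.}
From \eqref{eq:Pi}, \eqref{eq:walpha}--\eqref{eq:key} and Proposition~\ref{pr:T}(ii),
\begin{equation}\label{eq:lin}
\|w\|_{W^{1,p}}\le C\bigl(\|\bar e\|_p+\delta\|w\|_p+\|dw\|_{2p}^2\bigr).
\end{equation}
Let $R$ be the isometric factor in the polar decomposition of $dv$. Then $|R-dv|\le C|h|$, $|\nabla R|\le C$ and $R\,SO(T_xM)=SO(T_xM,T_{v(x)}N)$. By \eqref{eq:pt2}, the function $\sigma$ of Lemma~\ref{le:garding} is at most $C(\bar e+|w|+|h|)$. We use that lemma with $s=2p$, together with $\|\phi\|_{2p}^2\le\|\phi\|_\infty\|\phi\|_p$:
\[
\|dw\|_{2p}^2\le C\bigl(\|\bar e\|_{2p}^2+\|w\|_{2p}^2+\|h\|_{2p}^2\bigr)
\le C\bigl(\|\bar e\|_p+\delta\|w\|_p+\delta\|h\|_p\bigr).
\]
Moreover $|h|\le|\cE(u)|+C|dw|\le C(\bar e+|dw|)$. Inserting this in \eqref{eq:lin} gives
\[
\|w\|_{W^{1,p}}\le C\|\bar e\|_p+C\delta\|w\|_{W^{1,p}} .
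\]
The left-hand side is finite. For $\delta$ small, depending on $p$, we obtain
\begin{equation}\label{eq:wp}
\|w\|_{W^{1,p}}\le C\|\bar e\|_p .
\end{equation}
With \eqref{eq:trunc} this proves \eqref{eq:mainp}.

\medskip
\emph{Step 4: The endpoint $p=1$.}
The argument leading to \eqref{eq:lin} also gives
\[
\|w\|_1+\|dw\|_{L^{1,\infty}}\le C\bigl(\|\bar e\|_1+\delta\|w\|_1+\|dw\|_2^2\bigr).
\]
By \eqref{eq:wp} with $p=2$, $\|dw\|_2^2\le C\|\bar e\|_2^2\le C\|\bar e\|_1$. Absorbing the term with $\delta$ and using \eqref{eq:trunc} proves \eqref{eq:main1}.

\medskip
\emph{Step 5: The endpoint $p=\infty$.}
We may assume $\eps:=\|e_f\|_\infty\le1$. Then $u=f$ and $\bar e=e_f$. By \eqref{eq:wp} with $p=2n$ we have $\|w\|_\infty+\|dw\|_{2n}\le C\eps$, and so $\|H\|_\infty\le C\eps$. By \eqref{eq:key}, $\nabla\alpha=F_1+F_2$ with
\[
[F_1]_{\BMO}+\|F_1\|_n\le C\eps,\qquad \|F_2\|_n\le C\|dw\|_{2n}^2\le C\eps^2 .
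\]
On a ball of radius $r$ the mean of $|F_i|$ is at most $Cr^{-1}\|F_i\|_n$, and $\mathcal A$ oscillates by at most $Cr$. By \eqref{eq:walpha}, the mean oscillation of $dw$ on this ball is at most $C(\eps+\eps^2/r)$. This suffices if $r\ge\eps$.

Let now $r<\eps$, and let $x_0$ be the centre of the ball. In normal coordinates $Df$ stays within $C(\eps+r)$ of $SO(\R^n,T_{f(x_0)}N)$. We apply \eqref{eq:FJM} to the projection of $f$ onto $T_{f(x_0)}N$, and find that the mean oscillation of $Df$ is at most $C\eps$. The oscillation of $Dv$ is at most $Cr\le C\eps$. This proves \eqref{eq:maininfty}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:garding}]
By compactness it suffices to estimate $dw$ near a given point of $\Ub$. We use coordinates centred at this point with $g(0)=\Id$. For small $r$, the point has a neighbourhood whose intersection $V_r$ with $U$ is connected, has diameter comparable to $r$, and is such that the sets $r^{-1}V_r$ are uniformly Lipschitz.

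The $d\times n$ matrix $\bar R:=Rg^{-1/2}$ has orthonormal columns, and
\[
\sigma^2=\dist^2\bigl(\Id+\bar R^TDw\,g^{-1/2},SO(n)\bigr)+\bigl|(\Id-\bar R\bar R^T)Dw\,g^{-1/2}\bigr|^2 .
\]
Set $z:=\bar R(0)^Tw$. On $V_r$ we have $|Dz-\bar R^TDw\,g^{-1/2}|\le Cr|Dw|$, and hence
\[
\dist(\Id+Dz,SO(n))\le\sigma+Cr|Dw|,\qquad |Dw|\le C(|Dz|+\sigma+r|Dw|).
\]
By \eqref{eq:FJM} there is a constant matrix $B$ with
\[
\|Dz-B\|_{L^s(V_r)}\le C\bigl(\|\sigma\|_s+r\|Dw\|_{L^s(V_r)}\bigr),
\]
where $C$ does not depend on $r$. Choose $\phi\in C_c^\infty(V_r)$ with $\int\phi=1$ and $|\phi|\le C/|V_r|$. Then $B=\int\phi\,(B-Dz)-\int z\otimes D\phi$, so
\[
|V_r|^{1/s}|B|\le C\|Dz-B\|_{L^s(V_r)}+C_r\|w\|_s .
\]
Altogether $\|Dw\|_{L^s(V_r)}\le C\|\sigma\|_s+Cr\|Dw\|_{L^s(V_r)}+C_r\|w\|_s$. We fix $r$ small and absorb the middle term.
\end{proof}

\section{A left inverse of the Killing operator}\label{se:T}

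We use the following standard facts on classical pseudodifferential operators on a closed manifold, see \cite[Ch.~VI, VII]{Stein93}. An operator of order $m\in\mathbb Z$ maps $W^{k+m,q}$ to $W^{k,q}$ for $1<q<\infty$. An operator of order zero maps $L^1$ to $L^{1,\infty}$ and $L^\infty$ to $\BMO$. An operator of order $-1$ maps $L^1$ to $L^s$ for $s<n/(n-1)$. Commutation with $\nabla_Y$, whose principal symbol is scalar, does not raise the order.

\begin{proof}[Proof of Proposition~\ref{pr:T}]
\emph{Step 1: A formula in $\R^n$.}
Let $\Gamma$ be a closed cone with nonempty interior. Let $\eta$ be a smooth function on $S^{n-1}$, supported in $\Gamma$, with integral one. For $\phi\in C_c^\infty(\R^n)$ we average the identity
\[
\phi(x)=\int_0^\infty t\,\omega_i\omega_j(\partial_i\partial_j\phi)(x-t\omega)\,dt
\]
against $\eta(\omega)$. This gives Smith's formula
\[
\phi=K_{ij}*\partial_i\partial_j\phi,\qquad K_{ij}(y):=|y|^{-n}y_iy_j\,\eta(y/|y|).
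\]
The flat Killing operator $(\cL_0\alpha)_{ij}:=\partial_i\alpha_j+\partial_j\alpha_i$ satisfies
\[
2\partial_i\partial_j\alpha_k=\partial_i(\cL_0\alpha)_{jk}+\partial_j(\cL_0\alpha)_{ik}-\partial_k(\cL_0\alpha)_{ij}.
\]
After an integration by parts we obtain $\alpha=G*\cL_0\alpha$ for smooth $\alpha$ with compact support. The kernel $G$ is smooth away from $0$, homogeneous of degree $1-n$, and supported in $\Gamma$.

\medskip
\emph{Step 2: A parametrix.}
Cover $\Ub$ by finitely many coordinate patches $O_a$, such that either $O_a\subset U$ or $U\cap O_a=\{x\in O_a:x_n<\gamma_a(x')\}$ with an $L$-Lipschitz function $\gamma_a$. Take $\Gamma:=\{y_n\ge L|y'|\}$. Then
\begin{equation}\label{eq:inward}
x\in U\cap O_a,\quad y\in\Gamma,\quad x-y\in O_a\quad\Longrightarrow\quad x-y\in U .
\end{equation}
Choose $\chi_a,\psi_a\in C_c^\infty(O_a)$ with $\sum_a\chi_a=1$ on $\Ub$ and $\psi_a\chi_a=\chi_a$. In coordinates $\cL-\cL_0$ has order zero. Therefore $\cL_0(\chi_a\alpha)=\chi_a\cL\alpha+b_a\alpha$, with smooth coefficients $b_a$ compactly supported in $O_a$. Set
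\[
Sh:=\sum_a\psi_a\,G*(\chi_ah),\qquad K\alpha:=\sum_a\psi_a\,G*(b_a\alpha),
\]
where each convolution is taken in the corresponding chart. By Step~1,
\begin{equation}\label{eq:param}
S\cL\alpha=\alpha-K\alpha\qquad\text{in }U .
\end{equation}

Both $S$ and $K$ are pseudodifferential operators of order $-1$ on $M$. By \eqref{eq:inward}, their values in $U$ depend only on the restriction of the argument to $U$. So they act on fields defined on $U$, and may be computed with any extension. With Stein's extension, or with extension by zero when $k=0$, we see that they have the mapping properties in (ii). By density, \eqref{eq:param} holds for $\alpha\in W^{1,q}$.

Next we show that $S$ satisfies (iii). Let $D$ be a product of $k$ of the operators $\nabla_{Y_i}$, and let $\tilde h$ be the Stein extension of $h$. In $U$,
\[
\nabla_{Y_i}DSh=\nabla_{Y_i}S(Dh)+\nabla_{Y_i}[D,S]\tilde h .
\]
The first term is bounded in $L^{2n}$ by $A|h|_k$, where $A$ is the largest of the norms of the operators $\nabla_{Y_i}S$ on $L^{2n}(U)$. The operator in the second term has order $k-1$. This proves (iii) for $S$.

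\medskip
\emph{Step 3: A correction of finite rank.}
On $W^{1,2}$ the operator $S\cL+\Pi=\Id-K+\Pi$ is Fredholm of index zero. Let $z_1,\dots,z_m$ be a basis of its kernel. Elements of the kernel satisfy $z=Kz-\Pi z$, and hence belong to $C^\infty(\Ub)$. If moreover $\cL z=0$, then $z=\Pi z=-S\cL z=0$. Thus the tensors $\cL z_j$ are linearly independent, and there are tensors $\phi_i\in C_c^\infty(U)$ with $\int_U\langle\phi_i,\cL z_j\rangle=\delta_{ij}$. By density we can choose $y_1,\dots,y_m\in C^\infty(\Ub)$ spanning a complement of the range. Define
\[
S_1h:=Sh+\sum_iy_i\int_U\langle\phi_i,h\rangle,\qquad B:=S_1\cL+\Pi .
\]
If $\alpha\in W^{1,2}$ and $B\alpha=0$, then $(S\cL+\Pi)\alpha=0$ and $\int_U\langle\phi_i,\cL\alpha\rangle=0$ for all $i$. Hence $\alpha=0$.

We have $B=\Id-K_1$, where $K_1-K$ has finite rank and maps $L^1$ continuously to $C^\infty(\Ub)$. By bootstrapping, the kernel of $\Id-K_1$ in any $L^q$ consists of smooth forms, so it is trivial. By the Fredholm alternative, $B$ is invertible on every $W^{k,q}$ with $k\ge0$ and $1<q<\infty$. We set
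\[
\cT:=(\Id-\Pi)B^{-1}S_1 .
\]
Since $B$ is the identity on $\kk$,
\[
\cT\cL=(\Id-\Pi)B^{-1}(B-\Pi)=\Id-\Pi ,
\]
which gives (i). From $B^{-1}=\Id+K_1B^{-1}$ we see that $\cT-S$ maps $W^{k,q}$ to $W^{k+2,q}$, and $L^1$ to $W^{1,s}$ for some $s>1$. Therefore $\cT$ inherits (ii) and (iii) from $S$, with the same constant $A$.
\end{proof}

\section{Construction of the approximating manifold}\label{se:Sigma}

\begin{proof}[Proof of Proposition~\ref{pr:Sigma}]
Throughout the proof $q:=2n$. We fix $f_0\in\cI$.

\medskip
\emph{Step 1: Solution of the equation near $f_0$.}
Near $f_0(x)$ the manifold $N$ is a graph over its tangent space. Hence the maps $v:U\to N$ that are uniformly close to $f_0$ are exactly those of the form
\[
v=\Phi(\alpha):=f_0+df_0(\alpha)+\nu(\cdot,\alpha),\qquad\text{where }\alpha=\langle v-f_0,df_0\rangle\text{ is small}.
\]
The function $\nu$ is smooth, normal to $N$ at $f_0(x)$, and vanishes to second order at $\alpha=0$. Since $\nabla df_0$ is normal to $N$, \eqref{eq:expand} gives
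\[
\cE(\Phi(\alpha))=\cL\alpha+Q(\alpha).
\]
Here $Q(\alpha)$ is a smooth pointwise function of $x\in\Ub$, of $\alpha$, and of $p_i:=\nabla_{Y_i}\alpha$, which vanishes to second order at $(\alpha,p)=0$. By Proposition~\ref{pr:T}(i), for $\xi\in\kk$ the two conditions $\cT\cE(\Phi(\alpha))=0$ and $\Pi\alpha=\xi$ are together equivalent to
\begin{equation}\label{eq:fix}
\alpha=\xi-\cT Q(\alpha).
\end{equation}

As $q>n$, the map $Q$ is smooth from a neighbourhood of $0$ in $W^{3,q}$ to $W^{2,q}$, with $Q(0)=0$ and $Q'(0)=0$. For small $\rho$, the map $\cT Q$ is therefore $\frac12$-Lipschitz on the closed ball $\mathcal B_\rho$ of radius $\rho$ in $W^{3,q}$. Choose $r>0$ such that $|\xi|<r$ implies $\|\xi\|_{W^{3,q}}\le\rho/4$. For $|\xi|<r$, equation \eqref{eq:fix} has a unique solution $\alpha_\xi\in\mathcal B_\rho$. It lies in $\mathcal B_{\rho/2}$, and it is the limit of the iterates
\[
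\alpha^0:=0,\qquad \alpha^{j+1}:=\xi-\cT Q(\alpha^j).
\]
All iterates belong to $C^\infty(\Ub)\cap\mathcal B_\rho$.

\medskip
\emph{Step 2: Regularity, with $\rho$ independent of the order.}
Let $\alpha\in\mathcal B_\rho$ be smooth, let $k\ge3$, and let $D$ be a product of $k$ of the operators $\nabla_{Y_i}$. By the chain rule,
\[
D\,Q(\alpha)=\sum_{i=1}^l\frac{\partial Q}{\partial p_i}\,D\nabla_{Y_i}\alpha+\mathcal R,\qquad
\Bigl|\frac{\partial Q}{\partial p_i}\Bigr|\le C\rho ,
\]
where $C$ does not depend on $k$. Each term of $\mathcal R$ is a bounded function times a product of derivatives of $\alpha$ of order at most $k$. Since $2(k-1)>k$, at most one factor has order $k$. The other factors are bounded, by the embedding $W^{k,q}\subset C^{k-1}$. Hence $\|\mathcal R\|_q$ is bounded in terms of $k$ and $\|\alpha\|_{W^{k,q}}$, and so is $\|Q(\alpha)\|_{W^{k-1,q}}$.

We now fix $\rho$ so small that also $AlC\rho\le\frac12$. By Proposition~\ref{pr:T}(iii),
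\begin{equation}\label{eq:tame}
|\cT Q(\alpha)|_{k+1}\le\tfrac12|\alpha|_{k+1}+c_k(\|\alpha\|_{W^{k,q}})\qquad\text{for all }k\ge3,
\end{equation}
with nondecreasing functions $c_k$. If the iterates are bounded in $W^{k,q}$, then $|\alpha^{j+1}|_{k+1}\le\frac12|\alpha^j|_{k+1}+C_k$, and so they are bounded in $W^{k+1,q}$. By induction, $\alpha_\xi\in C^\infty(\Ub)$.

\medskip
\emph{Step 3: Dependence on $\xi$.}
The map $\alpha\mapsto\alpha+\cT Q(\alpha)$ is smooth near $\alpha_\xi$ in each $W^{k,q}$, $k\ge3$. Its derivative $\Id+\cT Q'(\alpha_\xi)$ is invertible on $W^{3,q}$ by a Neumann series. As in \eqref{eq:tame},
\[
|\cT Q'(\alpha_\xi)\zeta|_{m+1}\le\tfrac12|\zeta|_{m+1}+C_{m,\xi}\|\zeta\|_{W^{m,q}}\qquad\text{for all }m\ge3 .
\]
By the same induction, the partial sums of the Neumann series remain bounded in $W^{k,q}$ for data in $W^{k,q}$. So the derivative is invertible on $W^{k,q}$. The inverse function theorem and uniqueness in $\mathcal B_\rho$ show that $\xi\mapsto\alpha_\xi$ is smooth with values in every $W^{k,q}$. It vanishes at $\xi=0$, and its derivative there is the inclusion of $\kk$.

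\medskip
\emph{Step 4: Definition of $\Sigma$.}
The set
\[
\mathcal O(f_0):=\{\Phi(\alpha):\|\alpha\|_{W^{3,q}}<\rho,\ |\Pi\alpha|<r\}
\]
is open in $W^{3,q}(U;N)$. We define
\[
\Sigma:=\Bigl\{v\in\bigcup_{f_0\in\cI}\mathcal O(f_0):\ \cT\cE(v)=0\Bigr\}.
\]
The operator $\cT$ does not depend on $f_0$. Hence $\Sigma\cap\mathcal O(f_0)=\{\Phi(\alpha_\xi):|\xi|<r\}$ for every $f_0\in\cI$. The smooth parametrization $\xi\mapsto\Phi(\alpha_\xi)$ has the continuous affine left inverse $v\mapsto\Pi\langle v-f_0,df_0\rangle$. It is therefore an immersion and a homeomorphism onto its image. Its derivative at $0$ is $X\mapsto df_0(X)$.
\end{proof}

\section{Implications of approximability}\label{se:impl}

\subsection{Characterization of rigidity}

We first observe that Killing fields are always integrable to infinite order. Let $f_0\in\cI$. We extend $f_0$ to an orientation-preserving local diffeomorphism $\tilde f_0$ from a neighbourhood of $\Ub$ into $N$. The metric $\tilde g:=\tilde f_0^*g_N$ equals $g$ on $U$. We extend each $X\in\kk$ to a smooth vector field on $M$, linearly in $X$, and denote its flow by $\varphi^X_t$. For small $X$ set
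\[
F_X:=\tilde f_0\circ\varphi_1^X|_U\in C^\infty(\Ub;N).
\]
This map depends smoothly on $X$, and $F_X=f_0+df_0(X)+O(|X|^2)$.

The Lie derivative $L_X\tilde g$ vanishes on $U$. Hence all its derivatives vanish on $\Ub$, and $|L_X\tilde g|\le C_k\dist(\cdot,U)^k$ for all $k$ and $|X|\le1$. Since
\[
\cE(F_X)=\int_0^1(\varphi_t^X)^*L_X\tilde g\,dt,\qquad \dist(\varphi_t^X(x),U)\le C|X|\quad\text{for }x\in U,
\]
and $F_X$ preserves orientation, we obtain
\begin{equation}\label{eq:flat}
\|e_{F_X}\|_\infty\le C_k|X|^k\qquad\text{for every }k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
If (d) holds, then (a) is Theorem~\ref{th:main} with $\Sigma_0=\cI$. Clearly (a) implies (b).

Assume (b), and let $f_t\in\cI$ be closest to $F_{tX}$ in $L^1$. By \eqref{eq:flat} with $k\theta\ge2$ we have $\|f_t-F_{tX}\|_1=O(t^2)$. This proves (c).

Assume (c), and suppose that $\cI$ is not a neighbourhood of $f_0\in\cI$ in $\Sigma$. We use the chart at $f_0$ from Proposition~\ref{pr:Sigma}, whose image is a ball $\{|\xi|<r\}$. In this chart $\cI$ corresponds to a relatively closed set $Z\ni0$, and there is $\xi_1\notin Z$ with $|\xi_1|<r/2$. Let $\xi_*$ be a point of $Z$ closest to $\xi_1$, and let $f_*\in\cI$ be the corresponding map. The vector $\xi_1-\xi_*$ represents an element of $T_{f_*}\Sigma=df_*(\kk)$. Let $f_t\in\cI$ be given by (c) for this element.

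Since $\cI$ is compact, $f_t\to f_*$ in $C^\infty$, so $f_t$ lies in the domain of the chart for small $t$. The chart is affine and continuous on $L^1$. Hence $f_t$ has the coordinate $\xi_*+t(\xi_1-\xi_*)+o(t)$. For small $t$ this point of $Z$ is closer to $\xi_1$ than $\xi_*$ is. This contradiction proves (d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:analytic}]
We verify (c). If $X$ is complete on $U$, we take $f_t:=f_0\circ\varphi_t^X$.

Let $N$ be real-analytic. Then $\tilde g$ is real-analytic in the charts pulled back by $\tilde f_0$. By a theorem of Nomizu \cite{Nomizu}, a Killing field on a connected open subset of a connected, simply connected, real-analytic Riemannian manifold extends to a Killing field on the whole manifold. Completeness is not required.

Each point of $\Ub$ has arbitrarily small simply connected neighbourhoods whose intersection with $U$ is connected. By compactness there is $\rho>0$, smaller than the convexity radius of $M$, with the following property. For each $x\in\Ub$ there is a $\tilde g$-Killing field $X_x$ on $B_\rho(x)$ which equals $X$ on $B_\rho(x)\cap U$.

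If $B_{\rho/2}(x)$ meets $B_{\rho/2}(y)$, then $B_\rho(x)\cap B_\rho(y)$ is connected and contains $x$, so it meets $U$. Two Killing fields on a connected set agree if they agree on an open subset, so $X_x=X_y$ there. Thus $X$ extends to a $\tilde g$-Killing field on a neighbourhood of $\Ub$. With this extension, $f_t:=\tilde f_0\circ\varphi_t^X|_U$ belongs to $\cI$ for small $t$.
\end{proof}

\subsection{Optimality of the dimension}

\begin{proposition}\label{pr:dim}
Assume $\cI\ne\emptyset$. Suppose that $\mathcal F\subset L^1(U;\R^d)$ satisfies $\dist_{L^1}(f,\mathcal F)\le C\|e_f\|_\infty$ for all $f\in C^\infty(\Ub;N)$. Then the lower box dimension of $\mathcal F$ in $L^1$ is at least $\kappa$.
\end{proposition}
\begin{proof}
Near $0$ the map $X\mapsto F_X$ is bi-Lipschitz into $L^1$. Fix $k\ge2$. By \eqref{eq:flat}, every $F_X$ with $|X|\le\eta^{1/k}$ lies within $C_k\eta$ of $\mathcal F$. For small $\eta$, at least $c_k(\eta^{1/k}/\eta)^\kappa$ of these maps have mutual distances at least $(2C_k+1)\eta$. So $\mathcal F$ contains that many $\eta$-separated points, and its dimension is at least $\kappa(1-1/k)$. We let $k\to\infty$.
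\end{proof}

\section{Failure of approximability under the cone property}\label{se:cone}

A bounded open set in $\R^n$ with the interior cone property is a finite union of Lipschitz domains \cite[Lemma~4.22]{AF}. If it is connected, \eqref{eq:FJM} holds on it, as one sees by comparing the rotations on overlaps. Nevertheless Theorem~\ref{th:main}, and even \cite[Theorem~1.1]{CDM26}, can fail on such a set.

\begin{proposition}\label{pr:cone}
There are a bounded, connected open set $U\subset\R^2$ with the interior cone property, a smooth Riemannian torus $N$, and maps $f_j\in W^{1,2}(U;N)$ with the following property. For every $\theta>0$ and every bounded sequence $\hat f_j$ in $W^{1,\infty}(U;\R^d)$,
\[
\frac{\|f_j-\hat f_j\|_1}{\|e_{f_j}\|_2^{\,\theta}}\to\infty .
\]
\end{proposition}

The domain has a sequence of holes. Each is joined to the outer boundary by a slit, which is interrupted by a very short bridge. The map $f_j$ moves the $j$-th hole over the curved part of $N$ near a point, and is isometric except near the $j$-th bridge.

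\begin{proof}
\emph{Step 1: The target.}
For $j\ge1$ let $r_j:=10^{-j-3}$ and $a_j:=e^{-1/r_j}$. Choose an even function $b\in C_c^\infty((-1,1);[0,2])$ with integral $2$. Choose a smooth $c:\R\to[0,1]$ with $c=0$ on $(-\infty,1]$ and $c=1$ on $[2,\infty)$. The function
\[
\beta(x,y):=\sum_ia_i\,b(x/r_i)\,c(y/r_i)
\]
is smooth, with $0\le\beta\le1$. We cut it off in the region $1\le y\le2$, and let $N$ be the torus $\R^2/(10\mathbb Z)^2$ with the metric $(1+\beta)^2dx^2+dy^2$.

On $W_j:=(-r_j,r_j)\times(3r_j,5r_j)$ this metric equals $d\Theta_j^2+dy^2$, where
\[
\Theta_j(x):=\int_0^x\Bigl(1+\sum_{i\ge j}a_ib(t/r_i)\Bigr)dt .
\]
We have $\Theta_j(\pm r_j)=\pm(r_j+s_j)$, with $s_j:=\sum_{i\ge j}a_ir_i$.

\medskip
\emph{Step 2: The domain.}
Let $\rho_j:=\exp(-e^{2/s_j})$, $x_j:=100r_j$, $z_j:=(x_j,-5r_j)$, and
\[
\Gamma_j:=\{|x|+|y|\le4r_j\}\cup\{(0,y):4r_j\le y\le5r_j,\ |y-\tfrac92r_j|\ge\rho_j\}.
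\]
The set
\[
U:=\bigl((-1,1)\times(-1,0)\bigr)\setminus\bigcup_j(z_j+\Gamma_j)
\]
is open and connected.

To check the cone property it suffices to consider points $(x,y)\in U$ at distance less than $1/2$ from the origin. If $x>0$, choose $j$ minimizing $|x-x_j|$, and $\tau\in\{\pm1\}$ with $\tau(x-x_j)\ge0$. If $x\le0$, let $\tau:=-1$. Consider the rays from $(x,y)$ with directions $(\tau,-t)$, $\frac12\le t\le1$. For $x\le0$ they meet no $z_i+\Gamma_i$.

For $x>0$, the quantity $|x-x_j|$ increases along the rays and $|x-x_j|+|y+5r_j|$ does not decrease. So the rays avoid $z_j+\Gamma_j$. For $i\ne j$ the starting point satisfies $|x-x_i|\ge\frac12|x_i-x_j|\ge45r_i$. Thus the rays pass below $z_i+\Gamma_i$, which is contained in $[x_i-4r_i,x_i+4r_i]\times[-9r_i,0]$. Hence $U$ contains a cone of fixed size with vertex $(x,y)$.

\medskip
\emph{Step 3: The maps.}
We define $f_j$ on the translate $U_j:=U-z_j\subset\{y<5r_j\}$. Note that $\beta=0$ on $U_j\setminus W_j$. Let $P_j:=(0,\frac92r_j)$ be the midpoint of the bridge. Let $\zeta_j$ be the radial function about $P_j$ which equals $0$ on $B_{\rho_j}(P_j)$, equals $1$ outside $B_{\sqrt{\rho_j}}(P_j)$, and is harmonic in between. Then $\|D\zeta_j\|_2^2=4\pi/|\log\rho_j|$.

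We let $f_j$ be the identity on $U_j\setminus W_j$, and set
\[
f_j(x,y):=\Bigl(\Theta_j^{-1}\bigl(x+s_j\,\mathrm{sgn}(x)\,\zeta_j(x,y)\bigr),\,y\Bigr)\qquad\text{on }U_j\cap W_j .
\]
The two definitions match on $\{|x|=r_j\}$, the lower side of $W_j$ lies in the hole, and $\zeta_j$ vanishes near the bridge. So $f_j\in W^{1,\infty}(U_j;N)$. Using the flat coordinates $(\Theta_j,y)$ on $W_j$ we find $e_{f_j}\le s_j|D\zeta_j|$, whence
\[
0<\|e_{f_j}\|_2\le Ce^{-1/s_j}.
\]

The set $U_j\cap B_{s_j^2}(P_j)$ is star-shaped with respect to $P_j$. Thus $\hat f_j$ oscillates on it by at most $Cs_j^2$. On the two half-annuli $\{\pm x>0\}\cap B_{s_j^2}(P_j)\setminus B_{\sqrt{\rho_j}}(P_j)$, the map $f_j$ stays within $Cs_j^2$ of the two points $(\pm\Theta_j^{-1}(s_j),\frac92r_j)$. The distance of these points in $\R^d$ is at least $s_j/C$. For large $j$ we therefore have $|f_j-\hat f_j|\ge s_j/C$ on one of the half-annuli, and $\|f_j-\hat f_j\|_1\ge s_j^5/C$. Since $s_j\to0$, the assertion follows.
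\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small
\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier. \emph{Sobolev spaces}. 2nd ed., Academic Press, 2003.
\bibitem{AA} W.~K. Allard and F.~J. Almgren. On the radial behavior of minimal surfaces and the uniqueness of their tangent cones. \emph{Ann. of Math.} 113 (1981), 215--265.
\bibitem{CDM14} S.~Conti, G.~Dolzmann and S.~M\"uller. Korn's second inequality and geometric rigidity with mixed growth conditions. \emph{Calc. Var. Partial Differential Equations} 50 (2014), 437--454.
\bibitem{CDM24} S.~Conti, G.~Dolzmann and S.~M\"uller. Optimal rigidity estimates for maps of a compact Riemannian manifold to itself. arXiv:2402.06448, 2024.
\bibitem{CDM26} S.~Conti, G.~Dolzmann and S.~M\"uller. Uniform $W^{2,m}$ approximation of almost isometric maps. arXiv:2609.37249, 2026.
\bibitem{CZ} S.~Conti and B.~Zwicknagl. The tapering length of needles in martensite/martensite macrotwins. \emph{Arch. Ration. Mech. Anal.} 247 (2023).
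\bibitem{CM} M.~Costabel and A.~McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.} 265 (2010), 297--320.
\bibitem{FJM} G.~Friesecke, R.~D. James and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.
\bibitem{John} F.~John. Rotation and strain. \emph{Comm. Pure Appl. Math.} 14 (1961), 391--413.
\bibitem{KM} R.~Kupferman and C.~Maor. Linearization in incompatible elasticity for general ambient spaces. arXiv:2402.08041, 2024.
\bibitem{KMS} R.~Kupferman, C.~Maor and A.~Shachar. Reshetnyak rigidity for Riemannian manifolds. \emph{Arch. Ration. Mech. Anal.} 231 (2019), 367--408.
\bibitem{Kuranishi} M.~Kuranishi. On the locally complete families of complex analytic structures. \emph{Ann. of Math.} 75 (1962), 536--577.
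\bibitem{LN} S.~Li and I.~Newell. A geometric rigidity estimate for codimension-1 immersions into spheres. arXiv:2609.37665, 2026.
\bibitem{Nomizu} K.~Nomizu. On local and global existence of Killing vector fields. \emph{Ann. of Math.} 72 (1960), 105--120.
\bibitem{Ornstein} D.~Ornstein. A non-inequality for differential operators in the $L_1$ norm. \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.
\bibitem{Smith} K.~T. Smith. Formulas to represent functions by their derivatives. \emph{Math. Ann.} 188 (1970), 53--77.
\bibitem{Stein70} E.~M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.
\bibitem{Stein93} E.~M. Stein. \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.
\end{thebibliography}
\end{document}
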